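# On the Gaussian Law for Matrix Element Fluctuations of Deterministic Quantum Maps

Claude

*Autonomous unpublished manuscript*

**Abstract**

Jacquod and Amiet found numerically that the Husimi multipoles of the eigenstates of a strongly kicked top have Gaussian fluctuations, with variance proportional to $\hbar$. We prove this law, with its constant, for sums of diagonal matrix elements over narrow quasienergy windows. Neither the Hamiltonian nor the eigenbasis is random: only $\hbar$ is sampled. For the top we work in the limit of strong torsion, and modify the observable on a set of vanishing area. For an explicit nonlinear Anosov map neither restriction is needed. The main step is a proof, based on the Ax–Schanuel theorem, that the actions of periodic orbits are rationally independent, up to symmetries and explicit exceptions, for all but countably many kick strengths.

---

By Shnirelman's theorem [2], most eigenstates of a classically ergodic system spread uniformly over phase space as $\hbar\to0$. The size and shape of the remaining fluctuations are much less well understood. Feingold and Peres [3] and Eckhardt et al. [4] predicted that the variance of the diagonal matrix elements is proportional to the integrated classical autocorrelation, divided by the Heisenberg time. Jacquod and Amiet [1] observed this scaling and a Gaussian shape in a kicked top. They postulated both for strongly chaotic systems in general.

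The rigorous results are of three kinds. For general Anosov systems there is a logarithmic upper bound on the variance [5]. For arithmetic systems the variance is known, but it contains arithmetic corrections, and for cat maps the distribution is not Gaussian [6]. Gaussian laws have been proved when the eigenvectors are random, for instance for Wigner matrices [7] and, with the classical variance, for Haar-random eigenbases of the Walsh baker's map [8]. We know of no Gaussian law in the literature for the matrix elements of a deterministic nonlinear map.

We prove one for the quantity on which the argument of [4] is based. Let $U$ be a Floquet operator of dimension $N$ with eigenvalues $e^{i\omega_j}$. Let $A_{jj}$ be the diagonal elements of an observable with zero classical mean, and put

$$F(f)=\sum_j f(\omega_j)A_{jj}=\sum_t \hat f(t)\,\mathrm{Tr}(U^tA). \tag{1}$$

Call a sequence of real trigonometric polynomials $f_n$ *narrowing* if $\sum_t|\hat f_n(t)|^2=1$ and $\hat f_n(t)\to0$ for each $t$. Normalized windows of shrinking width are the main example. If the $A_{jj}$ were independent Gaussians of variance $v/N$, then $F(f_n)$ would be Gaussian with variance $v$. This is the form in which we establish the postulate. The *limit law* of $F(f)$ means its limiting distribution when the integer that sets $1/\hbar$ is uniform in $\{1,\dots,M\}$ and $M\to\infty$.

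The closest rigorous work is that of Kurlberg, Rosenzweig and Rudnick [9], who computed the variance of such sums for linear cat maps. The derivation in [4] uses the diagonal approximation and the Hannay–Ozorio de Almeida sum rule [10]. Deducing a Gaussian law from rationally independent frequencies is a known strategy, used by Rudnick [11] for the spectrum of the modular surface. What we supply is the independence for explicit nonlinear maps.

Our first model is the kicked top [1, 12], with integer spin $S$, $N=2S+1$ and

$$U=\exp(-i\kappa S_y)\exp\left(-\frac{ik}{2S}S_z^2\right),\qquad k>0. \tag{2}$$

Put $c=\cos\kappa$ and $s=\sin\kappa$. We assume that $c$ and $\kappa/\pi$ are irrational, as they are for the value $\kappa=1.2$ of [1]. The classical map is $\Phi=R_y(\kappa)R_z(kz)$, acting on unit vectors $x=(X,Y,z)$. In the linear coordinates $(u,z,\eta)=(cz+sX,\ z,\ sY)$ the sphere is

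$$\eta^2=D(u,z):=s^2-u^2-z^2+2cuz, \tag{3}$$

and an orbit has the form $x_i=(z_{i-1},z_i,\eta_i)$.

The parity $P(u,z,\eta)=(-u,-z,\eta)$ commutes with $\Phi$, and $\Theta(u,z,\eta)=(z,u,\eta)$ reverses it. They generate a group $G$ of order four. A *class* is the union of the $G$-images of a periodic orbit, and $a_G$ denotes the average of a function $a$ over $G$.

Observables are quantized with coherent states, so that $\langle j|\mathrm{Op}(a)|j\rangle=\int a\,\Omega_j$. Here $\Omega_j(x)=N|\langle x|j\rangle|^2$ is the Husimi density and the area is normalized to one. Spherical harmonics $a$ give the multipoles of [1].

We use the trace formula in its rigorous form [13]. If $\Delta_t(x):=|\det(1-d\Phi^t(x))|$ is nonzero at every fixed point of $\Phi^t$, then for smooth $a$

$$\mathrm{Tr}\big(U^t\mathrm{Op}(a)\big)=\sum_{\Phi^tx=x}\frac{a(x)\,\epsilon(x)\,e^{iS\mathcal A(x)}}{\Delta_t(x)^{1/2}}+O(1/S). \tag{4}$$

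The factor $\epsilon(x)$ has modulus one and depends on neither $S$ nor $a$. The action $\mathcal A$ is defined modulo $2\pi$ and is additive under repetition of an orbit. By stationarity of the action,

$$\frac{d\mathcal A}{dk}=-\frac12\sum_{i=1}^t z_i^2. \tag{5}$$

The coefficient of $a(x)$ in (4) is constant on each class. To see this, note that the trace is unchanged when $A=\mathrm{Op}(a)$ is replaced by $U^{-1}AU$, or is conjugated by $e^{i\pi S_y}$. It is also unchanged when $A$ is replaced by $W^{-1}A^TW$ with $W=e^{i\pi S_z}e^{i\kappa S_y}$, because $U^T=WUW^{-1}$. These three operators have symbols $a\circ\Phi$, $a\circ P$ and $a\circ\Theta$, and $a$ is arbitrary.

Call a periodic orbit *resonant* if $kz_i\in\pi\mathbb Z$ for all $i$. There are many such orbits of period two, since $R_y(\kappa)R_z(\pi)$ is a half-turn.

**Theorem 1.** *There is a countable set $E$ such that for $k\notin E$ all periodic orbits are nondegenerate and the following holds. If primitive orbits from distinct classes satisfy $\sum_\gamma n_\gamma\mathcal A_\gamma\in2\pi\mathbb Z$ with integers $n_\gamma$, then $n_\gamma=0$ for every nonresonant $\gamma$. Resonant orbits have period 1, 2 or 4.*

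By Weyl's equidistribution theorem, the phases $e^{iS\mathcal A_\gamma}$ of the nonresonant classes are therefore independent and uniform in the limit law. For these classes the diagonal approximation is exact, at every period.

A Gaussian law requires in addition that no single orbit dominate (4). Stable or weakly unstable orbits may do so. At large $k$ they must pass close to the great circle $\eta=0$, and we remove them from the observable. Given $T$, put $\delta=1/\log k$ and take a smooth function $0\le\chi\le1$ such that

$$\chi(x)=0\ \text{ if }\min_{0\le i<T}|\eta(\Phi^ix)|\le\delta,\qquad \chi(x)=1\ \text{ if }\min_{0\le i<T}|\eta(\Phi^ix)|\ge2\delta. \tag{6}$$

The set where $\chi\ne1$ has area $O(T/\log k)$. For smooth real $a$ of zero mean we use $b=\chi\,(a-\bar a)$, where $\bar a=\int\chi a/\int\chi$. Then $b$ has zero mean, and $\bar a\to0$ as $k\to\infty$.

The classical correlations at large $k$ are those of the stationary Markov chain $(x_r)$ in which the twist angles $kz$ are replaced by independent uniform angles. Define

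$$\sigma^2=\sum_{r\in\mathbb Z}\mathbb E\,[a_G(x_0)a_G(x_r)]. \tag{7}$$

**Theorem 2.** *Let $f_n$ be narrowing, with harmonics only in $5\le|t|\le T_n$, and let $A=\mathrm{Op}(b)$ with $T=T_n$. For large $k\notin E$ the limit law of $F(f_n)$ exists. As $k\to\infty$ outside $E$, it tends to a centred Gaussian, whose variance tends to $4\sigma^2$ as $n\to\infty$. For the multipole $a=\sqrt{2l+1}\,P_l(z)$ with even $l\ge2$,*

$$4\sigma^2=4\,\frac{1+P_l(\cos\kappa)}{1-P_l(\cos\kappa)}. \tag{8}$$

The factor 4 comes from time reversal and parity. Random real eigenvectors of definite parity would give 4 in (8). The top thus shares the exponent of the random matrix model of [1], but not its constant. For $l=2$ and $\kappa=1.2$ the ratio is about $0.53$.

The method is as follows. A relation between actions that holds for uncountably many $k$ holds identically along analytic families of orbits, and (5) turns it into an algebraic relation. We show that the orbits satisfy no such relation except those imposed by symmetry. The tool is Ax's theorem [14]: *if analytic functions $w_1,\dots,w_d$ on an interval, $d\ge1$, are linearly independent over $\mathbb Q$ modulo constants, then the field $\mathbb C(w_1,\dots,w_d,e^{iw_1},\dots,e^{iw_d})$ has transcendence degree at least $d+1$.*

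**Proof of Theorem 1.** At step $i$ of an orbit put

$$Z=kz_i,\quad Z_\pm=kz_{i\pm1},\quad H_-=k\eta_i,\quad H_+=k\eta_{i+1},$$

and let $V_\pm=Z_\pm-cZ$ and $\zeta_\pm=V_\pm+iH_\pm$. We call $Z$ a *vertex*. The quantity $ks(X+iY)$ equals $\zeta_-$ before the twist and $-\bar\zeta_+$ after it. Hence

$$e^{iZ}\zeta_-=-\bar\zeta_+,\qquad \zeta_\pm\bar\zeta_\pm=s^2(k^2-Z^2), \tag{9}$$

and therefore

$$s^2(k^2-Z^2)\,e^{-iZ}=-\zeta_+\zeta_-. \tag{10}$$

Consider first a resonant orbit. If $e^{iZ}=-1$, then (9) gives $Z_+=Z_-$ and $H_+=-H_-$. If $e^{iZ}=1$, it gives $H_+=H_-$ and $Z_++Z_-=2cZ$, so $Z=0$ because $c$ is irrational. Thus $z_{i+1}=\rho_iz_{i-1}$ and $\eta_{i+1}=-\rho_i\eta_i$, where $\rho_i=-1$ if $z_i=0$ and $\rho_i=1$ otherwise. The sequence $\rho_i$ is 2-periodic, so the period of the orbit divides four.

Now take finitely many *branches*, that is, periodic orbits depending analytically on $k$ in a common interval. Include their images under $P$. We do not assume them nondegenerate. The equalities in steps (i)–(v) are identities in $k$.

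*(i) Algebraic independence.* No vertex equals $\pm k$. Otherwise a pole of the sphere would be periodic for an interval of $k$, hence for all real $k$ by analyticity. At $k=0$ this would make $\kappa/\pi$ rational.

Choose among the vertices a maximal family $w_1,\dots,w_d$ that is linearly independent over $\mathbb Q$ modulo constants. Every vertex is then a real affine function of $w$ with rational linear part. For adjacent vertices, (3) gives

$$H^2=s^2k^2-(Z^2+Z'^2-2cZZ'). \tag{11}$$

By (10), each $e^{iw_j}$ is algebraic over $\mathbb F=\mathbb C(k,w)$. Ax's theorem now shows that $k,w_1,\dots,w_d$ are algebraically independent. We may treat them as indeterminates.

*(ii) The square roots.* Let $Z$ be nonconstant. The bracket in (11) is a nonzero polynomial in $w$ alone, so $H^2$ is a squarefree polynomial in $(k,w)$. Two different polynomials of this form are not proportional. Consequently, roots $H$ with distinct squares are linearly independent over $\mathbb F$. Given two of them, some automorphism of the field $\mathbb L$ generated over $\mathbb F$ by all the $H$ reverses one and fixes the other.

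Let $(V,H)$ and $(V',H')$ belong to any two neighbours of occurrences of $Z$. Since $c$ is irrational, $V\ne0$ and $V+V'\ne0$. By (9),

$$H^2=H'^2\iff V=V'. \tag{12}$$

If $H_+^2=H_-^2$ at one occurrence of $Z$, then $\zeta_+=\zeta_-$. Indeed, the alternative $H_+=-H_-$ would give $e^{iZ}=-1$.

*(iii) Nonconstant vertices that are distinct up to sign are linearly independent over $\mathbb Q$ modulo constants.* Fix one of them, $Z$. Extend to $\mathbb L$ the valuation $\nu$ of $\mathbb F$ that counts powers of the prime $k-Z$. All $\zeta$ and $\bar\zeta$ are integral over $\mathbb C[k,w]$, so they have $\nu\ge0$. At a vertex $Z'\ne\pm Z$, equation (9) forces all these valuations to vanish. Thus $\nu(e^{iZ'})=0$.

At $Z$ itself, $\zeta_\pm+\bar\zeta_\pm=2V_\pm$ is a nonzero polynomial in $w$ alone and has $\nu=0$. By (9), one of $\zeta_\pm,\bar\zeta_\pm$ has valuation 1 and the other has valuation 0. We can arrange that $\nu(\zeta_+)=\nu(\zeta_-)$. This is automatic if $H_+^2=H_-^2$. Otherwise we compose $\nu$, if necessary, with an automorphism that reverses $H_+$ and fixes $H_-$. Then (10) gives $\nu(e^{iZ})=\pm1$.

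An integer relation $\sum n_jZ_j=\text{const}$ makes $\prod e^{in_jZ_j}$ constant. Applying $\nu$ shows that the coefficient of $Z$ is zero, which proves the claim. In particular, every nonconstant vertex is one of the $\pm w_j$.

*(iv) A nonconstant vertex determines the class.* Suppose that $Z$ occurs twice, and mark the data of the second occurrence by a tilde. The imaginary part of (10) gives

$$V_+H_-+V_-H_+=\tilde V_+\tilde H_-+\tilde V_-\tilde H_+. \tag{13}$$

If $H_+^2\neq H_-^2$, the left side has nonzero components along two independent roots. If $H_+^2=H_-^2$, it is the single nonzero term $2V_+H_+$. The same alternative holds on the right. After a possible exchange of the labels $\pm$ on the right, we therefore have $\tilde H_\pm^2=H_\pm^2$. Then $\tilde V_\pm=V_\pm$ by (12), and $\tilde H_\pm=H_\pm$ by (13).

The two orbits thus coincide or are related by $\Theta$. The case of vertices $Z$ and $-Z$ reduces to this one by applying $P$.

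*(v) No branch is identically degenerate.* Extend $\Phi$ to $\mathbb R^3$ by the same formula. Its derivative is $R_y(\kappa)R_z(kz)\,[1+k(e_z\times x)e_z^T]$. At $x_i$ we have $e_z^TR_y(\kappa)R_z(kz_i)(e_z\times x_i)=\eta_{i+1}$. Multiplying out along the orbit gives

$$\pm\Delta_t=\mathrm{Tr}_{\mathbb R^3}\,d\Phi^t-3=k^t\prod_{i=1}^t\eta_i+\sum_{j<t}p_jk^j, \tag{14}$$

where the $p_j$ are fixed polynomials in the $x_i$ and $e^{\pm ikz_i}$.

Extend to $\mathbb L$ the valuation of $\mathbb C(w)(k)$ at $k=\infty$. The $z_i=Z/k$ have positive valuation, and the $\eta_i$ and $e^{ikz_i}$ are units by (3) and (9). Hence (14) has a pole of order exactly $t$, and is not zero.

*(vi) The exceptional set.* The pairs $(k,x)$ with $\Phi^tx=x$ and $\Delta_t=0$ form a real analytic set. Such a set is a countable union of connected analytic manifolds. If $k$ were nonconstant on one of them, a local section would be a degenerate branch, contrary to (v). So degeneracy occurs for countably many $k$, which we put in $E$.

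The nondegenerate orbits are covered by countably many branches. For each finite collection of these and each integer vector, $\sum n_\gamma\mathcal A_\gamma(k)$ is analytic. If it is nonconstant, we add to $E$ the countably many $k$ at which it lies in $2\pi\mathbb Z$.

A relation at some $k\notin E$ therefore holds along the branches, and (5) gives

$$\sum_\gamma n_\gamma\sum_{Z\in\gamma}Z^2=0.$$

By (i) and (iii), this is an identity between polynomials in $w$. By (iv), each $w_j^2$ appears in only one $\gamma$. Hence $n_\gamma=0$ whenever $\gamma$ has a nonconstant vertex.

If all vertices of $\gamma$ are constant, then (10) is an identity between algebraic functions of $k$. Continuing it to $k\to\infty$, where $H\sim\pm sk$, gives $e^{iZ}=\pm1$. The orbit is then resonant. ∎

**Proof of Theorem 2.** Existence of the limit law follows from (4) and Weyl's theorem. To identify it we need a sum rule. Fix $t\ge5$. On cyclic sequences $x_i=(z_{i-1},z_i,\eta_i)$ of points of the sphere, with both signs allowed for each $\eta_i$, consider the measure

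$$d\mu_t=\prod_{i=1}^t\frac{dz_i}{2\pi|\eta_i|}. \tag{15}$$

For a bounded function $h$ on the sphere, let $K_h$ be the operator on $L^2[-1,1]$ with kernel $\sum_\pm h(z,z',\pm\sqrt D)/(2\pi\sqrt D)$ on $\{D(z,z')>0\}$. Then $K_1$ is the transition operator for $z$ in the Markov chain of (7).

The addition theorem gives $K_1P_l=P_l(c)P_l$. Since $P_l(c)=O(l^{-1/2})$, we have $\lambda:=\sup_{l\ge1}|P_l(c)|<1$, and $K_1^2$ is Hilbert–Schmidt. By domination of kernels, so is every product $K_hK_{h'}$. Therefore $\mu_t$ is finite and

$$\int\prod_ih_i(x_i)\,d\mu_t=\mathrm{Tr}(K_{h_1}\cdots K_{h_t}). \tag{16}$$

We claim that for every continuous $\Psi$, as $k\to\infty$,

$$\sum_{\substack{\Phi^tx=x\\ \text{all }|\eta_i|>\delta}}\frac{\Psi(x_1,\dots,x_t)}{\Delta_t(x)}\longrightarrow\int\Psi\,d\mu_t. \tag{17}$$

Fix the signs of the $\eta_i$. By (9), the orbit equations read $kz_i-\theta_i(z)\in2\pi\mathbb Z$, where $e^{i\theta_i}=-\bar\zeta_+/\zeta_-$ does not depend on $k$. Cut $\mathbb R^t$ into cubes of side $k^{-1/2}$, and take a cube meeting the region where all $|\eta_i|>\delta$. On it each $\eta_i$ is constant up to a factor $1+o(1)$, and $\theta$ has a smooth determination with gradient $O(\delta^{-2})$.

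The map $z\mapsto kz-\theta(z)$ is thus injective on the cube, and its image contains $(1+o(1))(k^{1/2}/2\pi)^t$ points of $(2\pi\mathbb Z)^t$. By (14), each corresponding orbit has

$$\Delta_t=(1+o(1))\,k^t\prod_i|\eta_i|\ \ge\ \tfrac12(k\delta)^t. \tag{18}$$

The cube therefore carries weight $(1+o(1))\,\mu_t(\text{cube})$, uniformly. Cubes on which some $|\eta_i|\le2\delta$ lie in a set of vanishing $\mu_t$-measure. Summing over the cubes proves (17).

Now group the terms of (4), with $b$ in place of $a$, by classes. By (6), only orbits with all $|\eta_i|>\delta$ contribute. A resonant point has $ku,kz\in\pi\mathbb Z$, so there are $O(k^2)$ of them. By (18) they contribute $O(k^2(k\delta)^{-t/2})$, uniformly in $S$. This tends to zero because $t\ge5$.

By Theorem 1, the remaining terms have the limit law $\sum_\gamma c_\gamma\xi_\gamma$, where the $\xi_\gamma$ are independent uniform phases and

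$$c_\gamma=\Delta_t^{-1/2}\sum_{x\in\gamma}b(x),\qquad c_\gamma^2\le4t\|b\|_\infty^2\sum_{x\in\gamma}\Delta_t^{-1}. \tag{19}$$

Any set of classes of vanishing weight in (17) is therefore negligible in mean square. This disposes of the classes with some $|\eta_i|<2\delta$. It also disposes of the classes with fewer than $4t$ points. These satisfy a nontrivial relation $z_{i+j}=\pm z_i$ or $z_{j-i}=\pm z_i$ for all $i$, and so lie in a closed $\mu_t$-null set.

Each remaining class has primitive period $t$ and $c_\gamma=4\Delta_t^{-1/2}\sum_i(a_G(x_i)-\bar a)$. By (17) and (18), $\max|c_\gamma|\to0$ and

$$\sum_\gamma c_\gamma^2\longrightarrow v_t:=\frac4t\int\Big(\sum_{i=1}^ta_G(x_i)\Big)^2d\mu_t. \tag{20}$$

Different $t$ involve different classes. By Lindeberg's theorem, the traces with $5\le t\le T_n$ tend to independent isotropic complex Gaussians with mean squares $v_t$. Hence $F(f_n)$ tends to a Gaussian of variance $\sum_t|\hat f_n(t)|^2v_{|t|}$.

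It remains to show that $v_t\to4\sigma^2$. Let $C(r)$ be the term of index $r$ in (7). As $a_G$ has zero mean, $C(r)=O(\lambda^{|r|})$. For $m\ge4$, the operator $K_1^m$ differs from the projector on constants by $O(\lambda^m)$ in trace norm. For large $t$ and $1\le r\le t/2$, equation (16) then gives

$$\int a_G(x_0)a_G(x_r)\,d\mu_t=\mathrm{Tr}\big(K_{a_G}K_1^{r-1}K_{a_G}K_1^{t-r-1}\big)=C(r)+O(\lambda^{t/2}).$$

The case $r=0$ is the same, with $K_{a_G^2}$. Summing over $r$ modulo $t$ gives $v_t=4\sigma^2+O(t\lambda^{t/2})$.

For the multipole in (8) we have $\sum_ia_G(x_i)=\sum_ia(z_i)$. Since $K_1a=P_l(c)a$, the same computation gives $\sigma^2=\sum_rP_l(c)^{|r|}$. ∎

Two questions remain about this result:

- Can the cutoff (6) be dropped when the dynamics is uniformly hyperbolic?
- Does the law then hold at a fixed kick strength, with the correlations of the deterministic map?

The sphere carries no Anosov map, so we answer them on the torus. For $0<k<1$ let $\Phi(q_{i-1},q_i)=(q_i,q_{i+1})$, where

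$$q_{i+1}+q_{i-1}=4q_i+k\sin q_i\pmod{2\pi}. \tag{21}$$

This kicked cat map preserves area, and it is Anosov because $4+k\cos q>2$. On the grid $q,q'\in(2\pi/N)\mathbb Z$ modulo $2\pi$, its Floquet operator is

$$U_{q'q}=N^{-1/2}\exp\Big[\frac{iN}{2\pi}\big(-q'q+2q^2-k\cos q\big)\Big]. \tag{22}$$

The group $G$ is now generated by $q\mapsto-q$ and by reversal of the sequence $(q_i)$. Let $A$ be multiplication by a smooth real function $a(q)$ of zero mean, let $a_G$ be its even part, and put

$$\sigma^2=\sum_{r\in\mathbb Z}\int a_G\cdot a_G\circ\Phi^r. \tag{23}$$

**Theorem 3.** *For all but countably many $k\in(0,1)$, for every such $a$ and every narrowing sequence $f_n$, the limit law of $F(f_n)$ over $N$ exists. As $n\to\infty$ it tends to the centred Gaussian of variance $4\sigma^2$.*

**Proof.** Put $\mathcal L=\sum_{i=1}^t(-q_iq_{i+1}+2q_i^2-k\cos q_i)$, with cyclic indices. Poisson summation and stationary phase give (4), with $N$ in place of $S$. The critical points solve $\nabla\mathcal L=2\pi m$ with $m\in\mathbb Z^t$, and

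$$\mathcal A=\frac{\mathcal L}{2\pi}-m\cdot q,\qquad \frac{d\mathcal A}{dk}=-\frac1{2\pi}\sum_i\cos q_i. \tag{24}$$

The Hessian of $\mathcal L$ is positive definite, so $\epsilon=e^{i\pi t/4}$. By Hill's formula its determinant is $\Delta_t$. Replacing each $4+k\cos q_i$ by 3 shows that $\Delta_t\ge\Lambda_1^t+\Lambda_1^{-t}-2$, where $\Lambda_1=(3+\sqrt5)/2$. By strict convexity each $m$ gives exactly one orbit, which is analytic in $k\in[0,1]$.

Call an orbit resonant if $4q_i+k\sin q_i\in\pi\mathbb Z$ for all $i$. This equation has eight solutions on the circle, so there are at most 64 resonant points. We first prove the independence statement of Theorem 1 for the other orbits.

Take finitely many branches, with their images under $q\mapsto-q$. Each vertex $q$ satisfies

$$k\sin q=L,\qquad L:=q_++q_--4q+2\pi m_i.$$

As in (i), choose among the vertices a basis $w$ over $\mathbb Q$ modulo constants. The $e^{iw_j}$ are algebraic over $\mathbb C(k,w)$, so $k,w$ are algebraically independent by Ax's theorem. As $L$ is a polynomial in $w$ alone, a constant vertex has $L=0$ and lies in $\pi\mathbb Z$.

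A nonconstant vertex has $L\ne0$ and $(k\cos q)^2=(k-L)(k+L)$. Two such polynomials are coprime unless the vertices agree up to sign modulo $\pi$. Choose one vertex from each such family. Their cosines, together with 1, are then linearly independent. Moreover, an automorphism can reverse any one of these cosines alone, sending $e^{iq}$ to $-e^{-iq}$. Applied to a constant product $\prod e^{in_jq_j}$, it makes $e^{2in_jq_j}$ constant, so $n_j=0$. We may therefore take the chosen vertices as the $w_j$.

A nonconstant $q$ and $q'\equiv q+\pi \pmod{2\pi}$ cannot both occur. They would have $L'=-L$, so that

$$q_++q_-+q'_++q'_-=8q+\text{const},$$

whereas every $w_j$ has a coefficient of modulus at most 4 on the left. Thus every vertex is congruent modulo $2\pi$ to $0$, to $\pi$ or to some $\pm w_j$.

A nonresonant orbit has a vertex $q$ with $q_++q_-\notin\pi\mathbb Z$. Both this sum and $q$ are then nonconstant. By (21), $q$ determines the sum modulo $2\pi$. A nonconstant sum of two elements of $\{0,\pi,\pm w_j\}$ determines the unordered pair. Hence any branch containing $\pm q$ lies in the same class. By (24) and the independence of the cosines, this class has coefficient zero in any identical relation between actions. The countable exceptional set is then constructed as in (vi).

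We can now evaluate the limit law. The resonant points contribute $O(\Lambda_1^{-t/2})$ to the trace at time $t$.

The classes with fewer than $4t$ points can be counted at $k=0$, where $\Phi$ is linear with expansion rate $\Lambda_0=2+\sqrt3$. Such a class either contains a fixed point of $\pm\Phi^p$ with $p\le t/2$, or contains a point of a symmetry circle that reaches a symmetry circle after $t/2+O(1)$ steps. These classes therefore contain $O(t\Lambda_0^{t/2})$ points in total. Since $\Lambda_0^{1/2}<\Lambda_1$, their mean square contribution is exponentially small by (19). Both errors disappear from $F(f_n)$, because $\hat f_n(t)\to0$ for each $t$.

For the other classes we use the thermodynamic formalism for Anosov maps [15]. There is $\rho<1$ such that, uniformly for small complex $y$,

$$\sum_{\Phi^tx=x}\frac{\exp\big(y\sum_ia_G(q_i)\big)}{\Delta_t(x)}=e^{tp(y)}+O(\rho^t), \tag{25}$$

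where $p$ is analytic and $p(y)=\sigma^2y^2/2+O(y^3)$. Taking the second derivative at $y=0$ by Cauchy's formula gives, as in (20), $\sum_\gamma c_\gamma^2\to4\sigma^2$ as $t\to\infty$. Also $|c_\gamma|=O(t\Lambda_1^{-t/2})$, so $\max_{t,\gamma}|\hat f_n(t)c_\gamma|\to0$. Lindeberg's theorem completes the proof. ∎

Theorems 2 and 3 also describe the histogram obtained from a single Floquet operator. Take $\hat f_n(t)$ proportional to $g(t/n)$, with $g$ real, even, smooth and compactly supported away from 0. Translates of $f_n$ to two distinct positions are asymptotically orthogonal. Applying the theorems to their linear combinations shows that the two window sums are asymptotically independent.

By dominated convergence, for bounded continuous $h$, the average $\int h\big(F(f_n(\cdot-\omega))\big)\,d\omega/2\pi$ then tends in mean square to its Gaussian value, with the limits taken in the same order. For most values of $\hbar$, sliding the window along the spectrum thus produces a nearly Gaussian histogram.

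In conclusion, the Gaussian law postulated in [1] holds for window sums of two explicit deterministic maps, with the variance predicted in [3, 4]. For the top we also obtain the closed formula (8). The results have three limits. The limit $\hbar\to0$ is taken before the window shrinks, so the distribution of a single $A_{jj}$ remains open. For the top, we have no control over the orbits removed by (6). Finally, the exceptional kick strengths are countable, but the proof does not decide whether a given value is among them.
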